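# How Much Kantian Freedom Closes the Freedom of Choice Loophole in Bell Experiments?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rossi Júnior and Kauark-Leite [2020] argue that Kant's absolute freedom closes the freedom-of-choice loophole, and note that somewhat less would do. We determine how much is needed when the experiment has two stations but is otherwise arbitrary. The choices may be processed in any way, the devices may have memory, and settings may depend on earlier outcomes, over any number of runs. If the agents supply $n$ apparently uniform bits, every such experiment is reproduced exactly by a local deterministic model in which these bits keep min-entropy $n/2$ given the hidden variable. This is optimal to within one bit. For biased or correlated choices the threshold is half their collision entropy, up to a logarithmic term. For more stations, we prove that no fixed number can work with a vanishing fraction of freedom. This answers negatively, for sources of sublinear entropy, the question whether a constant number of devices can amplify every min-entropy source. The Kantian argument therefore needs a quantitative premise in addition to spontaneity.

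**Keywords:** Bell's inequality, free will, Kant, min-entropy, adaptive experiments

## 1. Introduction

A Bell test refutes local hidden variables only if its settings are sufficiently independent of the hidden variable $\lambda$. The possible failure of this condition is the freedom-of-choice loophole (FOCL). Experimenters have responded by taking settings from distant quasars (Rauch et al. [2018]) and, in the Big Bell Test, from human volunteers (Abellán et al. [2018]).

Rossi Júnior and Kauark-Leite [2020] give the second strategy a Kantian foundation. A human choice begins a causal series without having an empirical cause, so it is not an effect of $\lambda$. They add, following Hall [2010], that absolute freedom is more than the test requires, since a small dependence can be tolerated. This raises the question of how far their premise could be weakened by designing a better experiment.

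The known limits concern particular designs. Hall [2010] and Barrett and Gisin [2011] treat a single measurement at each station. The closest result to ours is due to Thinh, Sheridan and Scarani [2013]. For $r$ identical runs, with settings drawn uniformly from $m_A$ and $m_B$ possibilities, they construct a local model that leaves the settings $r\log(m_A+m_B-1)$ bits of min-entropy. This approaches half of the total when $m_A=m_B$ is large. Pope and Kay [2013] and Tan, Cai and Scarani [2016] study attacks that correlate several runs of such tests.

An experimenter has many other options. She can reuse choices, disclose them to the stations in different orders, measure a system repeatedly, or compute the settings of one station from the outcomes of the other. Such adaptivity can be decisive. A broad class of non-adaptive protocols can expand randomness at most doubly exponentially (Coudron, Vidick and Yuen [2013]), whereas adaptive protocols expand it without limit (Coudron and Yuen [2014]).

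She can also add stations. With sufficiently many, almost any amount of min-entropy is enough (Chung, Shi and Wu [2014]). Whether a constant number suffices for general min-entropy sources is recorded as open by Pivoluska and Plesch [2015] and by Ramanathan [2023]. We know of no earlier lower bound on freedom that covers arbitrary adaptive experiments.

In this paper we prove such a bound, and for two stations it is sharp. No design excludes local hidden variables on the premise that half of the entropy of the choices is free, while a little more than half is enough. Section 2 states and proves the results. Section 3 draws their consequences for the Kantian argument.

## 2. The Theorem

Logarithms written $\log$ are to base two. Let $X$ be the totality of the choices supplied to the experiment, including the output of any trusted randomizer. It takes $M$ values, with observed probabilities $\mu(x)>0$. Put $\|\mu\|=(\sum_x\mu(x)^2)^{1/2}$. The collision entropy of $X$ is $H_2(X)=-2\log\|\mu\|$, and $H(X)$ is its Shannon entropy. Both equal $n$ for $n$ uniform bits.

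There are $N\ge2$ stations. Each performs $r$ runs, where $r$ is any finite number. In each run it receives a setting and returns an outcome, both from finite sets. A *history* of a station is a sequence $(s_1,o_1,\dots,s_i,o_i)$ of its settings and outcomes.

For a tuple $g$ of histories, one per station and possibly of different lengths, let $P(g)$ be the probability of these outcomes given these settings. We assume that $P=1$ on the tuple of empty histories and that

$$\sum_o P\big(g\text{ extended by }(s,o)\text{ at station }j\big)=P(g)\tag{1}$$

for every unfinished station $j$ and every setting $s$. This is time-ordered no-signalling (Gallego et al. [2014]). It holds for any sequence of local quantum measurements on any shared state, in which case we call the experiment *quantum*.

A *controller* is any deterministic rule that selects the next station and its setting from $x$ and all the outcomes obtained so far. Simultaneous runs, early stopping and messages relayed between stations are special cases. For bookkeeping we append a run $r+1$, after everything else, in which every station receives $x$ and returns a fixed outcome.

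A *record* $\tau$ is a tuple of complete histories that the controller can produce, and $x(\tau)$ is the choice that produces it. The record occurs with probability $\mu(x(\tau))P(\tau)$. Applying (1) at each step of the controller gives

$$\sum_{\tau:\,x(\tau)=x}P(\tau)=1\quad\text{for every }x.\tag{2}$$

In a *local model*, a variable $\lambda$, possibly correlated with $X$, fixes each outcome as a function of the settings received so far at that station. The model *reproduces* the experiment if every record has exactly the probability just given. We measure the *freedom* in the model by the conditional min-entropy

$$F=H_{\min}(X|\lambda)=-\log\sum_\lambda\max_x\Pr(\lambda,x).$$

Thus $2^{-F}$ is the best probability of predicting all the choices from $\lambda$. For $n$ uniform bits, measurement independence gives $F=n$, and complete determination gives $F=0$.

**Theorem 1.** *Consider any two-station experiment and any distribution $\mu$.*

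*(i) The experiment is reproduced by a local model with $F\ge H_2(X)/2$. Given $\lambda$, the choice is uniformly distributed over a set of alternatives. For every $\delta>0$, this set has more than $\delta\,2^{H_2(X)/2}$ elements except with probability at most $\delta$.*

*(ii) It is also reproduced by a local model with mutual information $I(X:\lambda)\le H(X)/2$.*

**Compatible records.** Two histories of a station *clash* if their first difference is at an outcome. Two records clash if their histories clash at some station. A set of records is *compatible* if no two of them clash. We use two facts, valid for every $N$.

First, distinct records with the same $x$ clash. The controller behaves identically in both until some station returns different outcomes, and that is a clash. Hence distinct compatible records have different $x$. Because of the last run, their histories then differ at every station, and the first difference is always at a setting.

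Second, a compatible set $S$ is realized by local response functions. Each station answers as the records of $S$ prescribe, and arbitrarily where they prescribe nothing. The absence of clashes makes this well defined. For each $\tau\in S$, the choice $x(\tau)$ then produces $\tau$.

For a set $V$ of records write $w(V)=\sum_{\tau\in V}P(\tau)$. The first lemma is a sequential form of local orthogonality (Fritz et al. [2013]; Cabello, Severini and Winter [2014]).

**Lemma 1.** *With two stations, if the records in $E$ clash pairwise, then $w(E)\le1$.*

*Proof.* We show that $w(E)\le P(g)$ whenever all records of a nonempty such $E$ extend $g$, by induction on the number of runs missing from $g$. If none is missing, $E=\{g\}$.

Suppose that all records of $E$ have the same next setting at some unfinished station. Divide $E$ according to the next outcome there, apply the induction hypothesis to each part, and sum using (1).

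Otherwise the next setting is non-constant on $E$ at each unfinished station. Then two records differ in the next setting at every unfinished station. This is immediate if only one station is unfinished. If both are, take $\tau,\tau'$ with different next settings at the first station. Should their next settings agree at the second, take $\tau''$ with another setting there; at the first station it differs from at least one of $\tau,\tau'$. The pair so obtained coincides at any finished station, so it does not clash. This case is therefore impossible. ∎

For weights $c(\tau)\ge0$, let $K(c)$ be the largest total weight of a compatible set. The central step is the following inequality, in which the number of runs does not appear.

**Lemma 2.** *With two stations,*

$$\sum_\tau c(\tau)^2P(\tau)\le K(c)^2.\tag{3}$$

The proof adapts Seidenberg's [1959] proof of the Erdős–Szekeres theorem. The weighted form of that theorem is in Tidor, Wang and Yang [2016], and its proof by packing squares is known from the discussion of Erdős problem 1026. Here the squares may overlap, and Lemma 1 controls the overlap.

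*Proof.* Order the settings arbitrarily. For complete histories of one station, write $h<h'$ if their first difference is at a setting and the setting in $h$ is the smaller. This relation is transitive: if $h<h'<h''$, then $h$ and $h''$ first differ at the earlier of the two positions involved, in the required way.

For $\tau=(h_A,h_B)$ and $\tau'=(h'_A,h'_B)$ define two strict partial orders:

$$\tau\prec_+\tau'\iff h_A<h'_A\text{ and }h_B<h'_B,$$

$$\tau\prec_-\tau'\iff h_A<h'_A\text{ and }h_B>h'_B.$$

Distinct records are compatible exactly when they are comparable in one of these orders. In particular, every chain is a compatible set.

Let $f_\pm(\tau)$ be the largest weight of a $\prec_\pm$-chain whose last element is $\tau$, and put

$$J_\pm(\tau)=\big(f_\pm(\tau)-c(\tau),\ f_\pm(\tau)\big]\subseteq(0,K(c)].$$

If $\tau\prec_\pm\tau'$, then $f_\pm(\tau')\ge f_\pm(\tau)+c(\tau')$, so $J_\pm(\tau)$ and $J_\pm(\tau')$ are disjoint. Hence distinct compatible records have disjoint squares $Q(\tau)=J_+(\tau)\times J_-(\tau)$.

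The records whose squares contain a given point $z$ therefore clash pairwise. By Lemma 1,

$$\sum_\tau P(\tau)\,\mathbf 1[z\in Q(\tau)]\le1.$$

Since $Q(\tau)$ has area $c(\tau)^2$, integration over $z\in(0,K(c)]^2$ gives (3). ∎

Standard convex duality turns an inequality of this kind into a model.

**Lemma 3.** *For any $N$, suppose that numbers $u(x)>0$ satisfy*

$$\sum_\tau c(\tau)\,u(x(\tau))P(\tau)\le K(c)\quad\text{for all }c\ge0.\tag{4}$$

*Then there are a probability distribution $\rho$ on compatible sets and a local model reproducing the experiment, with*

$$\Pr(\lambda=S,\,X=x)=\rho(S)\,\frac{\mu(x)}{u(x)}\,\mathbf 1[S\text{ contains a record with choice }x].\tag{5}$$

*Proof.* We claim that the vector $v(\tau)=u(x(\tau))P(\tau)$ is a convex combination of indicator vectors of compatible sets, the empty set included. If not, some real vector $c$ satisfies $c\cdot v>\max_S\sum_{\tau\in S}c(\tau)$. Replace the negative entries of $c$ by zero. The left side does not decrease. The right side is unchanged, because subsets of compatible sets are compatible. This contradicts (4).

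So there is a distribution $\rho$ with $\sum_{S\ni\tau}\rho(S)=v(\tau)$. Define the model by (5), with the response functions that realize $S$. A compatible set contains at most one record for each $x$. The record $\tau$ therefore has probability

$$\sum_{S\ni\tau}\rho(S)\frac{\mu(x(\tau))}{u(x(\tau))}=\mu(x(\tau))P(\tau).$$

By (2) these numbers sum to one, so (5) is normalized. ∎

*Proof of Theorem 1.* If $\sum_xu(x)^2=1$, then the Cauchy–Schwarz inequality, (2) and (3) give

$$\sum_\tau c\,u\,P\le\Big(\sum_\tau c^2P\Big)^{1/2}\Big(\sum_xu(x)^2\Big)^{1/2}\le K(c).$$

Thus Lemma 3 applies to every positive unit vector $u$.

For (i), take $u=\mu/\|\mu\|$. For a given $S$, the probability (5) equals $\rho(S)\|\mu\|$ at $|S|$ values of $x$ and vanishes elsewhere. So $X$ is uniform given $\lambda$, and

$$2^{-F}\le\sum_S\rho(S)\|\mu\|=2^{-H_2(X)/2}.$$

Moreover $\Pr(\lambda=S)=\rho(S)\,|S|\,\|\mu\|$. Hence the sets with $|S|\le\delta/\|\mu\|$ have total probability at most $\delta$.

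For (ii), take $u=\sqrt\mu$. Then $\Pr(S|x)\le\rho(S)/\sqrt{\mu(x)}$. Writing $D$ for relative entropy,

$$I(X:\lambda)\le\sum_x\mu(x)\,D\big(\Pr(\cdot|x)\,\|\,\rho\big)\le\sum_x\mu(x)\log\frac1{\sqrt{\mu(x)}}=\frac{H(X)}2.\qquad∎$$

**A matching test.** To see that Theorem 1(i) is sharp, it is enough to run chained Bell tests (Pearle [1970]; Braunstein and Caves [1990]) side by side. The construction is elementary, and we make no claim of priority for it.

**Proposition 2.** *For every $\mu$ there is a two-station quantum experiment such that every local model reproducing it has*

$$F\le\tfrac12H_2(X)+\log\big(4\sqrt{1+\ln M}\big).$$

*For $n$ uniform bits, with $n$ even, the bound can be replaced by $n/2+1$.*

*Proof.* Give each station $m$ settings and one run. Regard the pairs of settings as the edges of the complete bipartite graph $K_{m,m}$. For each cycle $v_0,\dots,v_{L-1}$ of this graph, the stations share $R$ copies of $(|00\rangle+|11\rangle)/\sqrt2$. On setting $v_i$, a station measures $\cos(i\pi/L)\,\sigma_z+\sin(i\pi/L)\,\sigma_x$ on its half of each copy.

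Count as an error a disagreement on an edge $v_iv_{i+1}$ with $i<L-1$, or an agreement on the edge $v_{L-1}v_0$. Each error has probability $\sin^2(\pi/2L)<1/L$. The test is passed if, for every cycle through the chosen edge, the fraction of errors is below $1/L$. For any $\varepsilon>0$ and large $R$, quantum devices pass with probability at least $1-\varepsilon$ on every edge.

Deterministic local outcomes make an error on at least one edge of each cycle, for each copy. The error fractions around a cycle thus sum to at least one, and some edge fails. For each $\lambda$, the passing edges therefore form a forest, so there are at most $2m-1$ of them.

List the probabilities as $\mu_1\ge\mu_2\ge\cdots$, padded with zeros. Choose $m$ to maximize $(\mu_1+\dots+\mu_{m^2})/(2m-1)$, and call the maximum $\gamma$. Assign the $\min(m^2,M)$ most probable choices to distinct edges, and count other choices as failures. Every local model obeys

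$$\Pr(\text{pass})\le(2m-1)\,2^{-F}.\tag{6}$$

The quantum probability of passing is at least $(1-\varepsilon)(2m-1)\gamma$. Reproducing it requires $2^{-F}\ge(1-\varepsilon)\gamma$.

By maximality, $i\mu_i\le\gamma(2\lceil\sqrt i\,\rceil-1)\le3\gamma\sqrt i$ for every $i$. Hence $\|\mu\|^2\le9\gamma^2(1+\ln M)$, and $\varepsilon=1/4$ gives the first claim. For uniform bits, take $m=2^{n/2}$ and $\varepsilon=1/(2m)$ in (6). ∎

The Big Bell Test collected 97,347,490 bits. For a string of that length, whatever its biases and correlations, the bounds of Theorem 1 and Proposition 2 differ by less than 16 bits.

**More stations.** The remaining way to lower the threshold is to add stations.

**Theorem 3.** *Let $X$ consist of $n$ uniform bits. Every quantum experiment with $N$ stations and $r$ runs per station is reproduced by a local model satisfying any chosen one of the following bounds:*

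*(a) $F\ge n/2^{N-1}-1$;*

*(b) $F\ge n/\big(2N\log(2r+3)\big)-1$;*

*(c) $F\ge n/N-o(n)$, when $N$ is fixed and $r=o(n)$.*

*Proof.* Let $k(V)$ be the size of the largest compatible subset of $V$. Suppose that, for some $p\ge2$ and $B\ge1$,

$$w(V)\le B\,k(V)^p\quad\text{for every set }V\text{ of records}.\tag{7}$$

Take weights with $K(c)=1$. The set $V_t=\{\tau:c(\tau)>t\}$ has $k(V_t)\le1/t$, and $w(V_t)\le M$ by (2). With $t_0=(B/M)^{1/p}$,

$$\sum_\tau cP=\int_0^\infty w(V_t)\,dt\le\int_0^\infty\min(M,Bt^{-p})\,dt=\frac p{p-1}Mt_0\le2Mt_0.$$

So (4) holds with the constant $u=1/(2Mt_0)$. Then (5) gives $2^{-F}\le2t_0$, that is,

$$F\ge\frac{n-\log B}p-1.\tag{8}$$

It remains to prove three versions of (7).

For the first two we use projectors. Realize each run by a unitary that depends on the setting and writes the outcome into a fresh register, on which no later run acts. For a history $h$ of station $j$, let $U$ be the product of its unitaries and put

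$$\Pi_j(h)=U^\dagger\,|o_1\dots o_i\rangle\langle o_1\dots o_i|\,U.$$

Extending a history gives a smaller projector. Histories that differ only in their last outcome have orthogonal projectors, and hence so do all clashing histories. The projector $\Pi_\tau=\bigotimes_j\Pi_j(h_j)$ has expectation $P(\tau)$, and $\Pi_\tau\Pi_{\tau'}=0$ when the records clash. Put $G(V)=\sum_{\tau\in V}\Pi_\tau$, so that $w(V)\le\|G(V)\|$.

*(a)* By orthogonality, the conclusion of Lemma 1 holds for $N$ quantum stations. Define $2^{N-1}$ partial orders by using $<$ at the first station and either $<$ or $>$ at each of the others, as in Gyárfás [1987]. Label each record of $V$ by the sizes of the longest chains in $V$ that end at it, one size for each order. There are at most $k(V)^{2^{N-1}}$ labels. Distinct records with the same label are incomparable in every order, so they clash. Thus (7) holds with $B=1$ and $p=2^{N-1}$.

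*(b)* Let $W(k)$ be the maximum of $\|G(V)\|$ over sets with $k(V)\le k$. Then $W(1)=1$. Fix $k\ge2$ and a set $V$ attaining $W=W(k)$. Put $G=G(V)$ and $W'=W(\lfloor k/2\rfloor)$.

Give every setting at every station an independent uniform sign. Fix $d\in\{1,\dots,r+1\}^N$. For a tuple $g$ of histories with $d_j-1$ runs at station $j$, and for $\sigma\in\{\pm1\}^N$, let $V_{g,\sigma}$ consist of the records of $V$ that extend $g$ and whose next settings have signs $\sigma$. For fixed $d$, these sets partition $V$.

Every record of $V_{g,\sigma}$ is compatible with every record of $V_{g,-\sigma}$. Conversely, two distinct compatible records first differ at a unique tuple $d$ of runs, and their settings there have opposite signs at all stations with probability $2^{-N}$. Therefore

$$G^2=G+2^N\,\mathbb E\sum_d\sum_{g,\sigma}G(V_{g,\sigma})\,G(V_{g,-\sigma}).\tag{9}$$

Since $k(V_{g,\sigma})+k(V_{g,-\sigma})\le k$, one of the two operators in a product, say $Y$, has norm at most $W'$. The other, $Z$, has norm at most $W$. With $a=\sqrt{W/W'}$,

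$$YZ+ZY\le aY^2+a^{-1}Z^2\le\sqrt{WW'}\,(Y+Z).$$

Pairing $\sigma$ with $-\sigma$ in (9) gives $G^2\le\big(1+(2r+2)^N\sqrt{WW'}\big)G$. As $W\ge W'\ge1$, it follows that $W\le(2r+3)^N\sqrt{WW'}$, or

$$W(k)\le(2r+3)^{2N}\,W(\lfloor k/2\rfloor).$$

Iteration gives (7) with $B=1$ and $p=2N\log(2r+3)$.

*(c)* Fix $p>N$ and put $\eta=(2^{-N}-2^{-p})/2$. Suppose that all records of $V$ extend $g$, and that $\ell$ runs in total are missing from $g$. We prove

$$w(V)\le P(g)\,\eta^{-\ell}k(V)^p$$

by induction on $\ell+|V|$. The cases $\ell=0$ and $w(V)=0$ are immediate.

Suppose that the records with some next setting at some station carry weight at least $\eta w(V)$. Divide them according to the next outcome. The induction hypothesis and (1) give $\eta w(V)\le P(g)\eta^{-(\ell-1)}k(V)^p$, as required.

Otherwise every next setting carries weight less than $\eta w(V)$. Start with $V_0=V_1=V$ and treat the unfinished stations in turn. At each, take a weighted median of the next setting in $V_0$ and in $V_1$. The set with the smaller median (either set, in a tie) keeps the records strictly below its median. The other keeps those at or above its own median.

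In each step a set retains at least half of its weight, minus $\eta w(V)$. At the end, both have weight at least $(2^{-N}-2\eta)w(V)=2^{-p}w(V)$. They use disjoint sets of next settings at every unfinished station. So they are disjoint nonempty subsets of $V$, and $k(V_0)+k(V_1)\le k(V)$. Applying the induction hypothesis to one with $k(V_i)\le k(V)/2$ proves the claim.

Thus (7) holds with $B=\eta^{-N(r+1)}$. When $r=o(n)$, inequality (8) gives $F\ge n/p-o(n)$ for every fixed $p>N$. ∎

The rate in (c) is optimal. Take $m=2^{\lceil n/N\rceil}$, give each station one block of $x$ as its setting, and run the test of Proposition 2 between every pair of stations. For fixed $\lambda$, orient each forest of passing edges towards its roots, so that each vertex has at most one outgoing edge in that forest. A passing choice then defines a tournament on the stations, and every tournament has a directed Hamiltonian path. The choice is determined by the order of the stations along this path and by the first setting. So at most $N!\,m$ choices pass, which forces $F\le n/N+O(N\log N)$.

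Theorem 3 also limits randomness amplification in the model of Chung, Shi and Wu [2014].

**Corollary 4.** *Suppose that a protocol with $N$ untrusted devices and $r$ runs per device extracts a nearly uniform private bit from every $n$-bit source with min-entropy at least $\kappa$ given the devices. Then*

$$\min\{2^{N-1},\ 2N\log(2r+3)\}>\frac n{\kappa+2}.$$

*In particular, no fixed number of devices suffices when $\kappa=o(n)$. Protocols with polynomially many runs need $\Omega\big(n/((\kappa+2)\log n)\big)$ devices.*

*Proof.* Call the minimum $p$. Apply Theorem 3 to the honest devices with uniform $X$, and adjoin the output bit to $\lambda$, taking it to be zero on rejection. This at most doubles the probability of guessing $X$, so the source retains min-entropy at least $n/p-2$. The protocol accepts as often as it does with honest devices, yet anyone who holds $\lambda$ knows its output. Hence $\kappa>n/p-2$. ∎

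## 3. Spontaneity vs. Latitude of Choice

Rossi Júnior and Kauark-Leite rest their argument on Allison's [1990] Incorporation Thesis. An incentive moves a rational agent only if she adopts it into a maxim, and this adoption is spontaneous. From the absence of an empirical cause of the adoption, they infer that the settings are independent of $\lambda$.

Our results separate two features of a choice. Its *spontaneity* is that the past does not settle which of the available alternatives is taken. Its *latitude* is how widely it ranges over the alternatives, given that past. The Incorporation Thesis asserts the first. It does not measure the second, since the incentives among which the agent decides belong to her empirical character and have a causal history.

Theorem 1(i) describes a world in which the difference matters. The hidden variable fixes a menu of choice strings, and the agents select from it with perfect indifference. For $n$ uniform bits the menu typically contains at least of the order of $2^{n/2}$ strings. Nothing prevents us from regarding each selection as an uncaused act. Nevertheless the particles are local and deterministic, and every observable frequency is the predicted one, including those of the choices themselves. Such a world exists for every two-station experiment, so no better design can exclude it.

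A Kantian may reply that the strings outside the menu remain possible for a free agent. Bare possibility does not help. Modify the model so that, with a tiny probability $\varepsilon$, the agents ignore the menu and choose according to $\mu$. Every string is now possible under every $\lambda$, while the probability of any experimental verdict changes by at most $\varepsilon$.

What is needed is a bound on how well the choices can be predicted from their empirical past. This is an additional commitment for a Kantian, because Kant himself allows that complete knowledge of a person's empirical character would permit her actions to be predicted (KrV, A549–550/B577–578).

The commitment can, however, be much weaker than independence. For even $n$, assign all $n$-bit strings to edges in the test of Proposition 2. By (6), every local model with

$$F\ge\frac n2+1+\log\frac1\alpha$$

passes with probability at most $\alpha$. Subject to this bound, habit, inclination and physical causes may influence the agents in any manner.

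Three limits of these results should be stated. First, they concern premises that bound only the amount of freedom. Premises about its structure, such as some unpredictability in every single choice, exclude our models and can succeed with less entropy (Colbeck and Renner [2012]; Pütz et al. [2014]). Second, the matching test uses far too many particles to be practical. Third, for three or more stations and unrestricted numbers of runs, we place the threshold rate between $2^{1-N}$ and $1/N$ but do not determine it.

In conclusion, human agency can close the FOCL without being wholly independent of nature, but spontaneity alone cannot close it. With two stations, and nothing assumed about how freedom is distributed among the choices, the loophole can be closed if somewhat more than half of their collision entropy is unpredictable from $\lambda$. If only half is guaranteed, no experiment can close it.

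**References**

Abellán, C. et al. [2018]: 'Challenging local realism with human choices', *Nature* 557, 212.

Allison, H. [1990]: *Kant's Theory of Freedom*, Cambridge University Press.

Barrett, J. and Gisin, N. [2011]: 'How much measurement independence is needed to demonstrate nonlocality?', *Physical Review Letters* 106, 100406.

Braunstein, S. and Caves, C. [1990]: 'Wringing out better Bell inequalities', *Annals of Physics* 202, 22.

Cabello, A., Severini, S. and Winter, A. [2014]: 'Graph-theoretic approach to quantum correlations', *Physical Review Letters* 112, 040401.

Chung, K.-M., Shi, Y. and Wu, X. [2014]: 'Physical randomness extractors: generating random numbers with minimal assumptions', arXiv:1402.4797.

Colbeck, R. and Renner, R. [2012]: 'Free randomness can be amplified', *Nature Physics* 8, 450.

Coudron, M., Vidick, T. and Yuen, H. [2013]: 'Robust randomness amplifiers: upper and lower bounds', arXiv:1305.6626.

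Coudron, M. and Yuen, H. [2014]: 'Infinite randomness expansion with a constant number of devices', *Proceedings of STOC 2014*.

Fritz, T. et al. [2013]: 'Local orthogonality as a multipartite principle for quantum correlations', *Nature Communications* 4, 2263.

Gallego, R. et al. [2014]: 'Nonlocality in sequential correlation scenarios', *New Journal of Physics* 16, 033037.

Gyárfás, A. [1987]: 'Problems from the world surrounding perfect graphs', *Zastosowania Matematyki* 19, 413.

Hall, M. [2010]: 'Local deterministic model of singlet state correlations based on relaxing measurement independence', *Physical Review Letters* 105, 250404.

Kant, I. [KrV]: *Kritik der reinen Vernunft*, 1781 (A) and 1787 (B).

Pearle, P. [1970]: 'Hidden-variable example based upon data rejection', *Physical Review D* 2, 1418.

Pivoluska, M. and Plesch, M. [2015]: 'Device independent random number generation', arXiv:1502.06393.

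Pope, J. and Kay, A. [2013]: 'Limited measurement dependence in multiple runs of a Bell test', arXiv:1304.4904.

Pütz, G. et al. [2014]: 'Arbitrarily small amount of measurement independence is sufficient to manifest quantum nonlocality', *Physical Review Letters* 113, 190402.

Ramanathan, R. [2023]: 'Finite device-independent extraction of a block min-entropy source against quantum adversaries', arXiv:2304.09643.

Rauch, D. et al. [2018]: 'Cosmic Bell test using random measurement settings from high-redshift quasars', *Physical Review Letters* 121, 080403.

Rossi Júnior, R. and Kauark-Leite, P. [2020]: 'A Kantian solution for the freedom of choice loophole in Bell experiments', arXiv preprint.

Seidenberg, A. [1959]: 'A simple proof of a theorem of Erdős and Szekeres', *Journal of the London Mathematical Society* 34, 352.

Tan, E., Cai, Y. and Scarani, V. [2016]: 'Measurement-dependent locality beyond i.i.d.', arXiv:1605.09326.

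Thinh, L. P., Sheridan, L. and Scarani, V. [2013]: 'Bell tests with min-entropy sources', arXiv:1304.3598.

Tidor, J., Wang, V. and Yang, B. [2016]: '1-color-avoiding paths, special tournaments, and incidence geometry', arXiv:1608.04153.
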